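\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}

\newcommand{\bR}{\mathbf{R}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\im}{im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Tube torsion by cutting and pasting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\'Alvarez-Gavela, Igusa and Sullivan proved that the tube torsion of a Legendrian in $J^1M$ is an isotopy invariant, is a union of cosets of the image of a normalized Pontryagin character, and is the trivial coset for the zero section. We give a short proof which cuts tube bundles into products with linear disk and sphere bundles. It involves no simplification of singularities and no families of Morse complexes. The same method shows that the tube torsion of a nearby Lagrangian is at most one coset. It therefore agrees with their nearby Lagrangian torsion, whose properties follow at once.
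\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}

Throughout, $M$ is a closed connected smooth manifold and Legendrians $\Lambda\subset J^1M=T^*M\times\bR$ are closed and embedded. A generating function $f:M\times\bR^n\to\bR$ of \emph{tube type} determines, by its behavior at infinity, a bundle $T(f)\to M$ with fiber $S^{k-1}\times D^{n-k}$. This is a bundle of tubes in the sense of Waldhausen \cite{W82}. We call $f$ \emph{admissible} if $4\mid n$, the index $k$ is even, and $\pi_1M$ acts trivially on the homology of the fiber. In that case $T(f)$ has a total higher Reidemeister torsion $\tau(T(f))\in H^*(M;\bR)$ \cite{Igu02}. The \emph{tube torsion} of $\Lambda$, introduced by \'Alvarez-Gavela, Igusa and Sullivan \cite{AIS}, is the set
$$\tau(\Lambda)=\{\,t(f): f \text{ is admissible and generates }\Lambda\,\},\qquad t(f)=-\tau(T(f)).$$
Let $p:KO^0(M)\to H^*(M;\bR)$ be the homomorphism
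$$p(E)=\sum_{j\ge1}\tfrac12(-1)^j\zeta(2j+1)\,ch_{2j}(E\otimes\bC).$$
We work with total classes in positive degrees. The corresponding statements in each degree follow by projection. The first purpose of this article is a simpler proof of the main theorem on tube torsion.

\begin{theorem}[{\cite[Theorem 1.4]{AIS}}]\label{thm:main1}
Let $\Lambda\subset J^1M$ be a Legendrian.
\begin{enumerate}
\item The set $\tau(\Lambda)$ depends only on the Legendrian isotopy class of $\Lambda$.
\item It is a (possibly empty) union of cosets of $\im p$.
\item If $\Lambda$ is the zero section, then $\tau(\Lambda)=\im p$.
\end{enumerate}
\end{theorem}

The proof in \cite{AIS} uses the framed function theorem to replace $f$ by a function with only Morse and birth-death singularities. It then applies the framing principle to the resulting family of chain complexes. We leave the singularities of $f$ alone and cut the bundle instead. We need three rules for torsion, in which $E$ is an oriented vector bundle, of even rank in the last:
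\begin{align}
\tau(X_1\cup X_2)&=\tau(X_1)+\tau(X_2)-\tau(X_1\cap X_2),\tag{A}\label{A}\\
\tau(X\times_M D(E))&=\tau(X),\tag{D}\label{D}\\
\tau(X\times_M S(E))&=-\chi(X)\,p(E).\tag{S}\label{S}
\end{align}
Their precise hypotheses are in Appendix \ref{app:torsion}. The key observation is that one cut splits the tube bundle of $f\pm|v|^2$, $v\in E$, into a product with $D(E)$ and a product with $S(E)$. The change in torsion is then an Euler characteristic times $p(E)$.

\begin{remark}
These rules are Igusa's additivity and transfer axioms \cite{Igu08}, together with the normalization on linear bundles. They make no reference to functions or tubes. Igusa verified them for higher Reidemeister torsion using parametrized Morse theory, including the framing principle, and we do not reprove this. The axioms have also been verified for smooth torsion by homotopy theory \cite{BDKW}. Our only other input for Theorem \ref{thm:main1} is Chekanov's homotopy lifting theorem, which \cite{AIS} uses as well.
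\end{remark}

Next let $L\subset T^*M$ be a \emph{nearby Lagrangian}, that is, a closed connected exact Lagrangian submanifold, and write $\tau(L)$ for the tube torsion of a Legendrian lift. When the stable Gauss map $L\to U/O$ is nullhomotopic, $L$ has generating functions of tube type \cite{ACGK,AACK}. In \cite{AIS} the functions produced by that particular construction are used to single out a subset $\nu(L)\subset\tau(L)$, the \emph{nearby Lagrangian torsion}. Whether $\tau(L)$ can be larger is left open there. We show that it cannot. This gives the second main theorem of that paper, \cite[Theorem 1.6]{AIS}, in a stronger form.

\begin{theorem}\label{thm:main2}
The tube torsion of a nearby Lagrangian $L\subset T^*M$ contains at most one coset of $\im p$. If the stable Gauss map of $L$ is nullhomotopic, then $\nu(L)=\tau(L)$. Consequently:
\begin{enumerate}
\item $\nu(L)$ is invariant under Hamiltonian isotopy, and depends only on the Legendrian isotopy class of a lift of $L$;
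\item $\nu(L)$ is exactly one coset of $\im p$;
\item $\nu(M)=\tau(M)=\im p$ for the zero section.
\end{enumerate}
\end{theorem}

In particular, to prove invariance one need not follow the construction of \cite{ACGK} through an isotopy, and no use is made of Bott periodicity or of the classifying space of twisted generating functions. As in \cite{AIS}, we use that $L\to M$ is a homotopy equivalence \cite{A12,Kra13}. We do not revisit the remaining results of \cite{AIS}, namely the computation by Morse complexes (Theorem 1.9 there) and the construction of examples (Theorem 1.15 there).

\begin{remark}
Several ingredients are due to others. The handle computation in Proposition \ref{prop:zero} is Igusa's computation for Morse bundles \cite[Section 6.2]{Igu08}. Finer results on families with one critical point, which need $h$-cobordism theory, appear in work of Kragh \cite{Kra18} and in the recent preprint \cite{OAI} giving a counterexample to the nearby Lagrangian conjecture.

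Lemma \ref{lem:local} is a case of the local classification of generating functions by Giroux and Latour \cite{G90,L91}, and its proof follows H\"ormander's comparison of phase functions \cite{H71}. Proposition \ref{prop:double} adapts Guillermou's doubling trick \cite{Gui12}, in the form given in \cite{ACGK}, to prove uniqueness instead of existence. Courte and Shende \cite{CS} classify generating functions in terms of sheaves of spectra. We expect that the first assertion of Theorem \ref{thm:main2} can also be derived from their much more general theorem. Our contribution there is a direct proof.
\end{remark}

\subsection{Structure of the article}

Section \ref{sec:tube} contains the proof of Theorem \ref{thm:main1}, and Section \ref{sec:nearby} that of Theorem \ref{thm:main2}. Appendix \ref{app:torsion} states the rules for higher torsion. Appendix \ref{app:standard} recalls a criterion for recognizing collars and the homotopy lifting theorem.

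\section{Legendrian tube torsion}\label{sec:tube}

\subsection{Functions of tube type}

Gradients, Hessians, critical points and critical values are always taken along the fibers over $M$. We write $B_R$ and $S_R$ for the ball and sphere bundles of radius $R$, and $\partial_r$ for the radial derivative. The symbol $\cong$ denotes diffeomorphism over $M$ after rounding corners.

A function $f:M\times\bR^n\to\bR$ is a \emph{generating function} if $\nabla f$ is transverse to zero. It \emph{generates} $\Lambda$ if $(m,x)\mapsto(m,\partial_mf,f)$ is a diffeomorphism from its critical set onto $\Lambda$. A \emph{standard form} is $Q=|y|^2-|y'|^2$ on $\bR^{2l}\times\bR^{2l}$.

\begin{definition}
Let $V\to M$ be a Euclidean vector bundle. A function $g:V\to\bR$, with $g$ and $\nabla g$ continuous, is of \emph{quadratic tube type} if on each fiber it is homogeneous of degree $2$, has no critical point except the origin, and is homotopic through such functions to a non-degenerate quadratic form. The index of this form is the \emph{index} of $g$. The \emph{tube bundle} of $g$ is $T(g)=\{g\le0\}\cap S_1$.

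A smooth function $f:M\times\bR^n\to\bR$ is of \emph{tube type} if $\nabla f-\nabla g$ is bounded for some such $g$. We then put $T(f)=T(g)$.
\end{definition}

The bundle $T(g)$ is smoothed by replacing $g$ with a $C^1$-close homogeneous function which is smooth off the zero section. A homotopy of $g$ changes $T(g)$ by an isotopy. We call $T(g)$ \emph{orientable} if $\pi_1M$ acts trivially on the homology of its fiber. Adding a compactly supported function to $f$ does not change $T(f)$.

Since $f-g=O(R)$ on $S_R$, Euler's identity for $g$ gives
\begin{equation}\label{eq:euler}
|\nabla f|\to\infty,\qquad \partial_rf=2f/R+O(1)\qquad\text{uniformly on $S_R$ as $R\to\infty$.}
\end{equation}
So where $f$ is bounded, the component of $\nabla f$ tangent to $S_R$ tends to infinity. In particular, given $c$, the restriction $f|_{S_R}$ has no critical value in $[-c,c]$ for large $R$. Moreover $f(m,Rx)/R^2\to g(m,x)$ in $C^1$ on each unit sphere, uniformly in $m$. Hence $\{f\le a\}\cap S_R\cong T(f)$ for $|a|\le c$ and large $R$.

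\subsection{Twisted stabilization}

\begin{lemma}\label{lem:cut}
Let $g:V\to\bR$ be of quadratic tube type and let $E\to M$ be a Euclidean vector bundle. Put $T=T(g)$ and $T^\pm=T(g\pm|v|^2)$, where $v\in E$.
\begin{enumerate}
\item $T^+$ is fiber homotopy equivalent to $T$, and $T^-$ to the fiberwise join $T*S(E)$.
\item If $V$ and $E$ are oriented, $E$ has even rank, and $T$ is orientable of even index, then
$$\tau(T^+)=\tau(T),\qquad\tau(T^-)=\tau(T)-p(E).$$
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $g$ is smooth off the zero section and that $E\ne0$. Write points of the unit sphere of $V\oplus E$ as $(r\omega,v)$ with $|\omega|=1$ and $r^2+|v|^2=1$. Then $T^\pm$ is given by $r^2g(\omega)\pm|v|^2\le0$. Cut it along $|v|=\delta$ for a small $\delta>0$.

The part $|v|\le\delta$ is given by $g(\omega)\le\mp|v|^2/(1-|v|^2)$. Since $0$ is a regular value of $g$ on the unit sphere, this part is $T\times_MD(E)$. On the part $|v|\ge\delta$, the direction of $v$ is unconstrained and its length is determined by $r$. So this part is $Z^\pm\times_MS(E)$, where $Z^\pm$ is the subset of the disk bundle $\{r^2\le1-\delta^2\}\subset V$ defined by
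$$Z^+:\ r^2(1-g(\omega))\ge1,\qquad\qquad Z^-:\ r^2(1+g(\omega))\le1.$$
Thus
$$T^\pm\cong\big(T\times_MD(E)\big)\ \cup_{T\times_MS(E)}\ \big(Z^\pm\times_MS(E)\big).$$
Increasing $r$ deformation retracts $Z^+$ onto its outer face $T$, while $Z^-$ is fiberwise star-shaped. This proves (1).

Under the hypotheses of (2) all the pieces are unipotent, and \eqref{A}, \eqref{D}, \eqref{S} give
$$\tau(T^\pm)=\tau(T)-\chi(Z^\pm)\,p(E)+\chi(T)\,p(E).$$
As the index is even, $\chi(Z^+)=\chi(T)=0$, and $\chi(Z^-)=1$.
\end{proof}

If $q:M\times\bR^{4l}\to\bR$ is a family of non-degenerate quadratic forms, then the \emph{twisted stabilization} $f\oplus q$ of a generating function $f$ of tube type is again of tube type. It generates the same Legendrian as $f$.

\begin{proposition}\label{prop:stab}
Let $f$ be admissible and let $E$ be the bundle of negative eigenspaces of $q$. Then $f\oplus q$ is admissible if and only if $E$ is orientable of even rank, and in that case
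$$t(f\oplus q)=t(f)+p(E).$$
\end{proposition}

\begin{proof}
Deform $q$ linearly to $|u|^2-|v|^2$ on $E^\perp\oplus E$, and apply Lemma \ref{lem:cut} first to $E^\perp$ and then to $E$. Note that $E^\perp$ is orientable of even rank whenever $E$ is.
\end{proof}

\subsection{Sublevel sets}

\begin{lemma}\label{lem:sublevel}
Let $f$ be of tube type, with all critical values in $(-c,c)$. For large $R$ the sublevel sets $X_a=\{f\le a\}\cap B_R$ satisfy $X_{-c}\cong T(f)\times[0,1]$ and $X_c\cong B_R$.
\end{lemma}

\begin{proof}
By \eqref{eq:euler}, at a point of $S_R$ where $f\le0$ the gradient $\nabla f$ is not a non-negative multiple of the radial vector. So at each point of $X_{-c}$ there is a vector which increases $f$, and which points into $B_R$ if the point lies on $S_R$. By Lemma \ref{lem:collar}, $X_{-c}$ is a collar on its face $X_{-c}\cap S_R\cong T(f)$.

Likewise, at each point of $\{f\ge c\}\cap B_R$ there is a vector which increases $f$, and which points out of $B_R$ if the point lies on $S_R$. So this region is a collar on its face $\{f=c\}$. Attaching it to $X_c$ gives $B_R$.
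\end{proof}

\begin{proposition}\label{prop:zero}
If $f$ is admissible and generates the zero section, then $t(f)\in\im p$.
\end{proposition}

\begin{proof}
The critical set projects diffeomorphically to $M$. Hence each fiber contains exactly one critical point, which is non-degenerate and has value $0$. Let $E\to M$ be the bundle of negative eigenspaces of the Hessian. Take $c=1$ in Lemma \ref{lem:sublevel}. As $f|_{S_R}$ has no critical value in $[-1,1]$, the usual handle attachment applies fiberwise: $X_1$ is obtained from $X_{-1}$ by attaching $D(E)\times_MD(E^\perp)$ along $S(E)\times_MD(E^\perp)$.

The fibers of $X_1$ are balls, so $S(E)\to X_{-1}\simeq T(f)$ is an isomorphism on the homology of the fibers. Therefore $E$ is orientable of even rank, and \eqref{A}, \eqref{D}, \eqref{S} give
$$0=\tau(X_1)=\tau(T(f))+0+p(E).$$
That is, $t(f)=p(E)$.
\end{proof}

\subsection{The Legendrian invariant}

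\begin{proof}[Proof of Theorem \ref{thm:main1}]
(1) Let $f$ be admissible and generate $\Lambda$, and let $\Lambda'$ be Legendrian isotopic to $\Lambda$. By \eqref{eq:euler}, $f$ is tame in the sense of Appendix \ref{app:standard}. By Theorem \ref{thm:lift}, $\Lambda'$ is generated by some $f'=f\oplus Q+\ve$ with $Q$ standard and $\ve$ compactly supported. Proposition \ref{prop:stab} gives $t(f')=t(f\oplus Q)=t(f)$. Thus $\tau(\Lambda)\subset\tau(\Lambda')$, and equality holds by symmetry.

(2) The homomorphism $p$ vanishes on real line bundles. So every element of $\im p$ is $p(E)$ for a vector bundle $E$. After adding $\det E$, and a trivial line if necessary, we may take $E$ orientable of even rank. Embed $E$ in $M\times\bR^{4l}$ and let $q=|u|^2-|v|^2$ on $E^\perp\oplus E$. If $f$ is admissible and generates $\Lambda$, then the same holds for $f\oplus q$, and $t(f\oplus q)=t(f)+p(E)$.

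(3) A standard form generates the zero section and has a trivial tube bundle. So $0\in\tau(M)$, and $\im p\subset\tau(M)$ by (2). The reverse inclusion is Proposition \ref{prop:zero}.
\end{proof}

\section{Nearby Lagrangian torsion}\label{sec:nearby}

In this section $\Lambda\subset J^1M$ is a Legendrian lift of a nearby Lagrangian, and $z$ is the $\bR$-coordinate of $J^1M$. We use two properties of $\Lambda$. The projection $\pi:\Lambda\to M$ is a homotopy equivalence \cite{A12,Kra13}, and $\Lambda$ is disjoint from all of its nontrivial translates in the $z$-direction.

\subsection{Comparison near the critical set}

\begin{definition}
Two generating functions $f_0,f_1$ with the same critical set $\Sigma$ are \emph{locally homotopic} if, near $\Sigma$, they are joined by a path $f_\lambda$ whose $1$-jet along $\Sigma$ is constant and whose gradient is transverse to zero along $\Sigma$.
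\end{definition}

\begin{lemma}\label{lem:local}
Let $f_0,f_1$ be admissible generating functions for $\Lambda$. There are admissible generating functions $h_0,h_1:M\times\bR^n\to\bR$ for $\Lambda$ with $t(h_i)=t(f_i)$, and a family $q$ of non-degenerate quadratic forms on $\bR^{2n}$, such that $h_0\oplus q$ is locally homotopic to $h_1+\langle\eta,\zeta\rangle$, where $\eta,\zeta\in\bR^n$.
\end{lemma}

\begin{proof}
Let $(\pi(\ell),x_i(\ell))$, $\ell\in\Lambda$, parametrize the critical set of $f_i$. Put $h_0=f_0\oplus Q_1$ and $h_1=Q_0\oplus f_1$, where $Q_i$ is the standard form in the variables of $f_i$. Their critical sets are joined by the isotopy of embeddings $\ell\mapsto(\pi(\ell),(1-s)x_0(\ell),sx_1(\ell))$. It extends to a compactly supported ambient isotopy over $M$. After composing $h_1$ with its time-one map, $h_0$ and $h_1$ have the same critical set $\Sigma$ and the same $1$-jet along $\Sigma$. By Proposition \ref{prop:stab}, $t(h_i)=t(f_i)$.

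The components of $\xi=\nabla h_0$ are normal coordinates to $\Sigma$. By Taylor's formula,
$$h_1=h_0+\tfrac12\langle B\xi,\xi\rangle$$
near $\Sigma$, for a smooth field $B$ of symmetric matrices. Let $A$ be the Hessian of $h_0$. Then $\nabla h_1=(I+AB)\xi+O(|\xi|^2)$. Transversality of $\nabla h_1$ says that $I+AB$, and hence its transpose $I+BA$, is invertible along $\Sigma$. For $s\in[0,1]$ put
\begin{align*}
G_s&=h_1+\big\langle\eta+\tfrac s2B(\zeta+\xi),\ \zeta-s\xi\big\rangle,\\
H_s&=h_0+\langle\eta,\zeta-s\xi\rangle+\tfrac12\langle B\zeta,\zeta\rangle-\tfrac12(1-s^2)\langle A\eta,\eta\rangle.
\end{align*}
Then $G_0=h_1+\langle\eta,\zeta\rangle$ and $G_1=H_1$, and all these functions have the same $1$-jet along $\Sigma\times0$.

The path $G_s$ is a local homotopy, because $G_s$ is obtained from $G_0$ by an invertible change of the variables $(\eta,\zeta)$ which fixes $\Sigma\times0$. For $H_s$, the critical point equations linearized in the normal coordinates $(\xi,\eta,\zeta)$ are
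$$\xi=sA\eta,\qquad\zeta=s\xi+(1-s^2)A\eta,\qquad\eta+B\zeta=0.$$
They give $\zeta=A\eta$ and $(I+BA)\eta=0$, so they have only the zero solution. Hence $H_s$ is a local homotopy too.

Finally $H_0=h_0+P$, where $P$ is a family of non-degenerate quadratic forms in $(\eta,\zeta)$ parametrized by a tubular neighborhood of $\Sigma$. This neighborhood projects to $M$ by a homotopy equivalence. So $P$ is homotopic, through such families, to the pullback of a family $q$ over $M$. This gives a local homotopy from $H_0$ to $h_0\oplus q$.
\end{proof}

\subsection{Doubling}

\begin{proposition}\label{prop:double}
Let $f_0,f_1$ be locally homotopic generating functions of tube type for $\Lambda$. If $f_1$ is admissible, then so is $f_0$, and $t(f_0)=t(f_1)$.
\end{proposition}

\begin{proof}
\emph{Step 1: a path of doubles.} Using a cutoff, extend the local homotopy to a path of functions $f_\lambda$ on $M\times\bR^n$ from $f_0$ to $f_1$. Let $U$ be a bounded neighborhood of $\Sigma$ in which no $f_\lambda$ has critical points outside $\Sigma$. Choose $\rho:M\times\bR^n\to[0,1]$ equal to $0$ near $\Sigma$ and to $1$ outside a compact subset of $U$. Choose $s_0\in(0,1)$ such that $s_0|\nabla\rho|<|\nabla f_\lambda|$ on the support of $\nabla\rho$ for all $\lambda$. Choose $s_1>s_0$ such that $c=\frac23s_1^3$ exceeds $\max_\Lambda|z|$. With one more fiber variable $w\in\bR$, consider
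$$F=f_\lambda(m,x)+\tfrac13w^3+\big(\mu\rho(m,x)-s^2\big)w,$$
where $(\lambda,\mu,s)$ runs along the polygonal path
$$(0,0,s_1)\to(0,0,s_0)\to(0,1,s_0)\to(1,1,s_0)\to(1,0,s_0)\to(1,0,s_1).$$
Since $\partial_wF=w^2+\mu\rho-s^2$, we have
\begin{equation}\label{eq:w}
\partial_wF=0\quad\Longrightarrow\quad|w|\le s,\ \text{ and either }\lambda\in\{0,1\}\text{ or }(m,x)\in U.
\end{equation}
At a critical point also $\nabla f_\lambda=-\mu w\nabla\rho$. Since $s=s_0$ whenever $\mu\ne0$, the choice of $s_0$ forces $\nabla f_\lambda=0$. By \eqref{eq:w}, the critical set of $F$ is therefore $\Sigma\times\{w=\pm s\}$. Near it, $F=f_\lambda+\frac13w^3-s^2w$. So $F$ generates the two translates of $\Lambda$ by $\pm\frac23s^3$.

\emph{Step 2: behavior at infinity.} Let $Q(y)$ be a standard form, possibly in no variables. We claim that, given $C$, for large $R$ the restriction of $F\oplus Q$ to the cylinder $\{|(x,y)|=R\}\times\bR_w$ has no critical value in $[-C,C]$. Indeed, \eqref{eq:w} holds at a critical point of this restriction. So the value and the $(x,y)$-gradient of $F\oplus Q$ at that point differ from those of $f_0\oplus Q$, or of $f_1\oplus Q$, by amounts bounded independently of $R$. One of these two functions would then have bounded value and bounded tangential gradient at a point of $S_R$, contrary to \eqref{eq:euler}. Because of the cubic term, $|x|$ is proper on $\{|F|\le C\}$. Hence $F$ is tame.

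\emph{Step 3: separating the two copies.} Traverse the path and then its reverse, smoothly parametrized by $\sigma\in\bR/2\bZ$, with the two ends at $\sigma=0$ and $\sigma=1$. Now $F$ is a single generating function over $M\times S^1$. With $a(\sigma)=\frac23s(\sigma)^3$, it generates
$$\Lambda_a=\big\{\big((m,\sigma),\,(\alpha,\pm a'(\sigma)),\,z\pm a(\sigma)\big):(m,\alpha,z)\in\Lambda,\ \sigma\in S^1\big\}\subset J^1(M\times S^1).$$
As $\Lambda$ is disjoint from its translates, $\Lambda_a$ is embedded for \emph{every} positive function $a$. So $a_u=(1-u)a+uc$, $u\in[0,1]$, defines a Legendrian isotopy. Theorem \ref{thm:lift} covers it by functions $F_u=F\oplus Q+\ve_u$ with $\ve_0=0$.

Choose $R$ large and then $W>s_1$ large, so that the interior of the box $K=B_R\times[-W,W]$ contains the supports of the $\ve_u$, and $\pm F_u>0$ on its faces $w=\pm W$. Let $Y(\sigma,u)\to M$ be the part of $\{F_u\le0\}\cap K$ lying over $M\times\{\sigma\}$.

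On the three sides $\sigma=0$, $u=1$, $\sigma=1$ of the square $0\le\sigma,u\le1$, we have $a_u(\sigma)=c$. There the critical values $z\pm c$ of $F_u$ are nonzero. By Step 2, zero is also a regular value of $F_u$ on the side of the box. Ehresmann's theorem along these three sides gives
$$Y(0,0)\cong Y(1,0).$$

\emph{Step 4: the two ends.} For $i\in\{0,1\}$ put $f=f_i\oplus Q$ and $\varphi(w)=\frac13w^3-s_1^2w$. Then $Y=Y(i,0)$ is $\{f+\varphi\le0\}\cap K$, and $\varphi(\mp s_1)=\pm c$. In the notation of Lemma \ref{lem:sublevel}, the slices of $Y$ at $w=-W,\,-s_1,\,s_1$ are $B_R,\ X_{-c},\ X_c$. Cut $Y$ along $w=\pm s_1$ into three pieces.

On each piece $\varphi$ is monotone, and we claim that the piece is a collar on the slice where $\varphi$ is smallest. Apply Lemma \ref{lem:collar} with $h=\pm w$, the sign being that of $\varphi'$. The vector $\pm\partial_w$ plus a small outward radial vector meets its requirements, except at points where $f+\varphi=0$ and $\varphi'=0$. At these points $f=\pm c$, which is a regular value of both $f$ and $f|_{S_R}$. There we add to $\pm\partial_w$ a vector which increases $f$, and which points outward if the point lies on $S_R$.

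Thus $Y\cap\{w\le-s_1\}$ is a collar on $B_R$, and $Y\cap\{w\ge-s_1\}$ is a union of two collars on $X_c\cong B_R$. So $Y$ consists of two trivial ball bundles glued along $X_{-c}\cong T(f)\times[0,1]$. In particular $Y$ is fiber homotopy equivalent to the suspension of $T(f)$. By Lemma \ref{lem:cut}(1), $Y$ determines the index of $f_i$ and whether $T(f_i)$ is orientable. Hence $f_0$ is admissible. Finally, \eqref{A} and Proposition \ref{prop:stab} give $\tau(Y(i,0))=-\tau(T(f_i\oplus Q))=t(f_i)$, and Step 3 completes the proof.
\end{proof}

\subsection{The Lagrangian invariant}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Let $f_0,f_1$ be admissible generating functions for $\Lambda$, and take $h_0,h_1,q$ from Lemma \ref{lem:local}. The function $h_1+\langle\eta,\zeta\rangle$ is admissible and has the same torsion as $f_1$. By Proposition \ref{prop:double}, $h_0\oplus q$ is admissible and $t(h_0\oplus q)=t(f_1)$. Proposition \ref{prop:stab} now gives $t(f_1)=t(f_0)+p(E)$, where $E$ is the negative bundle of $q$. So $\tau(L)$ contains at most one coset.

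Suppose that the stable Gauss map is nullhomotopic. By its definition in \cite[Section 4.2]{AIS}, $\nu(L)$ consists of the classes $t(f)$, where $f$ runs over the admissible twisted stabilizations of a certain generating function for $\Lambda$. By Proposition \ref{prop:stab} and the proof of Theorem \ref{thm:main1}(2), this is a full coset contained in $\tau(L)$. Hence $\nu(L)=\tau(L)$, which gives (2). Items (1) and (3) follow from Theorem \ref{thm:main1}, since a Hamiltonian isotopy of $L$ lifts to a Legendrian isotopy of $\Lambda$.
\end{proof}

\appendix

\section{Higher torsion of fiber bundles}\label{app:torsion}

We consider smooth bundles $X\to M$ with compact fibers and oriented vertical tangent bundle. The fibers may have boundary and corners, and corners are rounded. We write $\chi(X)$ for the Euler characteristic of the fiber. The bundle is \emph{unipotent} if the rational homology of the fiber is an iterated extension of trivial $\pi_1M$-modules. It then has a higher Reidemeister torsion
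$$\tau(X)=\sum_{j\ge1}\tau_{2j}(X),\qquad\tau_{2j}(X)\in H^{4j}(M;\bR).$$
This class is invariant under fibered diffeomorphism and vanishes for trivial bundles \cite{Igu02}.

\begin{theorem}[Igusa \cite{Igu08}]
Let $X,X_1,X_2$ be unipotent bundles and let $E\to M$ be an oriented vector bundle.
\begin{enumerate}
\item If $X_1$ and $X_2$ are glued along a unipotent codimension zero subbundle $X_1\cap X_2$ of their vertical boundaries, then \eqref{A} holds.
\item Formula \eqref{D} holds, and \eqref{S} holds if $E$ has even rank.
\end{enumerate}
\end{theorem}

In the numbering of the arXiv version of \cite{Igu08}, Theorem 2.3 says that $\tau_{2j}$ satisfies the axioms, and (1) is Proposition 4.4. Corollary 4.10 gives
$$\tau(X\times_MX')=\chi(X')\tau(X)+\chi(X)\tau(X')$$
for $X'=D(E)$ or $S(E)$. Proposition 3.6, Theorem 6.1 and Corollary 6.2 give $\tau(D(E))=0$, and $\tau(S(E))=-p(E)$ in even rank. Together these are (2).

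\section{Collars and homotopy lifting}\label{app:standard}

\subsection{Collars}

The following is the usual product cobordism argument, with corners allowed.

\begin{lemma}\label{lem:collar}
Let $Y\to M$ be a bundle with compact fibers with corners, let $Y_0$ be one of its faces, and let $h:Y\to\bR$ be smooth. Suppose that at each point there is a vertical vector which increases $h$, points strictly inward across $Y_0$ if the point lies on $Y_0$, and points strictly outward across every other face containing the point. Then $Y$ is a \emph{collar} on $Y_0$: we have $Y\cong Y_0\times[0,1]$, and attaching $Y$ along $Y_0$ to a face of another bundle does not change that bundle up to fibered diffeomorphism.
\end{lemma}

\begin{proof}
The conditions are open and convex, so a partition of unity gives a vertical vector field satisfying them. By compactness $h$ increases along it at a rate bounded below by a positive constant. Hence every trajectory enters through $Y_0$ and leaves through another face. The flow identifies $Y$ with the region in $Y_0\times[0,\infty)$ under the graph of the exit time. This function is positive on the interior of $Y_0$ and is locally a minimum of finitely many smooth functions. Rounding the corners gives both assertions.
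\end{proof}

\subsection{Homotopy lifting}

Let $N$ be a closed manifold. Call $F:N\times\bR^n\to\bR$ \emph{tame} if its critical set is compact and there is a continuous function $h$ with the following property for every $C$. On $\{|F|\le C\}$ the function $h$ is proper, and outside a compact subset it is smooth, with $\nabla F$ and $\nabla h$ linearly independent. In both of our applications $h=|x|$. By Ehresmann's theorem a tame function is, fiberwise over $N$, a fibration at infinity in the sense of \cite{EG98}.

\begin{theorem}[Chekanov \cite{C96}; Eliashberg--Gromov {\cite[Theorem 4.1.1]{EG98}}]\label{thm:lift}
Let $F$ be a tame generating function for $\Lambda_0\subset J^1N$, and let $\Lambda_u$, $u\in[0,1]$, be a Legendrian isotopy. There are a standard form $Q$ and a smooth family of functions $\ve_u$, supported in a fixed compact set and with $\ve_0=0$, such that $F\oplus Q+\ve_u$ generates $\Lambda_u$.
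\end{theorem}

Our standard forms have even index. This can always be arranged by adding one more form $y^2-y'^2$ and multiplying $\ve_u$ by a slowly varying cutoff in the two new variables.

\end{document}
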